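# An elementary proof of Chandler's theorem on intersections of unitals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q=p^t$. Chandler proved that a Hermitian unital of $\mathrm{PG}(2,q^2)$ meets every unital in $1 \bmod p^{\lceil t/2\rceil}$ points, and every Buekenhout–Metz unital in $1\bmod q$ points. We give a short elementary proof. The first congruence comes from the binomial theorem and a Vandermonde matrix. The second comes from counting zeros in a pencil of quadratic forms.

## 1. Introduction

Let $p$ be a prime, $q=p^t$ and $F=\mathbb F_{q^2}$. The points of $\mathrm{PG}(2,q^2)$ are the one-dimensional subspaces of $F^3$. A *unital* is a set of $q^3+1$ points that meets every line in $1$ or $q+1$ points.

A *Hermitian unital* is the zero set of a nondegenerate Hermitian form $h(x)=\sum h_{ij}x_ix_j^q$, where $h_{ji}=h_{ij}^q$. Note that $h$ is a quadratic form over $\mathbb F_q$, and that $h(ax)=a^{q+1}h(x)$ for $a\in F$.

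As in [5], a *Buekenhout–Metz unital* is a unital that is projectively equivalent to

$$U_{a,b}=\{\langle(1,\,y,\,ay^2+by^{q+1}+r)\rangle : y\in F,\ r\in\mathbb F_q\}\cup\{\langle(0,0,1)\rangle\}$$

for some $a,b\in F$.

**Theorem** (Chandler [5, Theorem 1]). *Let $H$ be a Hermitian unital and $U$ any unital in $\mathrm{PG}(2,q^2)$.*

*(a) $|H\cap U|\equiv1\pmod{p^{\lceil t/2\rceil}}$.*

*(b) If $U$ is a Buekenhout–Metz unital, then $|H\cap U|\equiv 1\pmod q$.*

**Previous work.** Kestenband [9] determined the intersections of two Hermitian unitals, and all have size $1 \bmod q$. Baker and Ebert [2] conjectured that $|H\cap U|\equiv1 \pmod q$ for every unital $U$. Blokhuis, Brouwer and Wilbrink [4] proved this congruence modulo $p$. To my knowledge, Chandler's theorem is the best result on the conjecture, and his proof is the only one in the literature.

That proof rests on the Smith normal form of the point–subspace incidence matrices, due to Chandler, Sin and Xiang [6], which builds on the module theory of Bardoe and Sin [3]. For (b) it also needs a digit-by-digit analysis of the carries in two multinomial expansions.

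**What is new.** The contribution of this paper is the proof, which uses none of these tools. Section 2 proves (a) and Section 3 proves (b), for all primes $p$ at once. These two sections are the complete proof and use only textbook facts. The full Baker–Ebert conjecture is not addressed.

Chandler deduces (a) from a result in higher dimensions. We do not need that result, but an independent appendix gives it a short proof as well, again without [3] or [6].

**Credit for methods.** Expansion in binomial coefficients is the method of Wilson's proof of the Ax–Katz theorem over prime fields [11]. Step 1 of Lemma 1 is an elementary analogue of Ward's divisibility criterion [10], and a similar Vandermonde argument appears in [7]. Lemma 2 is a special case of the Ax–Katz theorem [1, 8], which we prove directly. The five-dimensional space in Section 3 is the usual Bruck–Bose model.

## 2. Arbitrary unitals

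Let $\zeta$ be a primitive $p$-th root of unity and put $\pi=\zeta-1$. Let $v$ be the $p$-adic valuation on $\mathbb Q(\zeta)$, normalized by $v(p)=1$. Its valuation ring $\mathcal O$ has maximal ideal $(\pi)$ and residue field $\mathbb F_p$. We use the convention $0^0=1$.

**Lemma 1.** *Let $V$ be a finite vector space over $\mathbb F_p$, let $w:V\to\mathbb Z$, and write $\Lambda(\varphi)=\sum_{x\in V}w(x)\varphi(x)$. Suppose that $v(\Lambda(\zeta^{\ell}))\ge m$ for every linear form $\ell$ on $V$, including $\ell=0$. Then $v(\Lambda(\zeta^{f}))\ge m/2$ for every quadratic form $f$ on $V$.*

*Proof.* Identify $V$ with $X=\{0,\dots,p-1\}^d\subset\mathbb Z^d$. For $e\in\mathbb Z_{\ge0}^d$ put

$$|e|=\sum_i e_i,\qquad \binom xe=\prod_i\binom{x_i}{e_i},\qquad M_e=\sum_{x\in X}w(x)\binom xe .$$

*Step 1: $v(M_e)\ge m-|e|\,v(\pi)$ for all $e$.*

If $e\notin X$, then $M_e=0$. For $0\le j<p$ write $\zeta^j=1+\pi u_j$, where $u_j=1+\zeta+\dots+\zeta^{j-1}\equiv j\pmod\pi$. The binomial theorem gives, for each $y\in X$,

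$$\sum_{x\in X}w(x)\zeta^{x\cdot y}=\sum_{x\in X}w(x)\prod_i(1+\pi u_{y_i})^{x_i}=\sum_{e\in X}\Big(\prod_i u_{y_i}^{e_i}\Big)\,\pi^{|e|}M_e .$$

Modulo $\pi$, the matrix $\big(\prod_i u_{y_i}^{e_i}\big)_{y,e\in X}$ is the $d$-th tensor power of the Vandermonde matrix $(j^k)_{0\le j,k<p}$ over $\mathbb F_p$. It is therefore invertible over $\mathcal O$. So each $\pi^{|e|}M_e$ is an $\mathcal O$-linear combination of the left-hand sides, and these have valuation at least $m$.

*Step 2: expand $\zeta^f$.*

Lift $f$ to a quadratic form with nonnegative integer coefficients. The binomial theorem gives the finite sum

$$\Lambda(\zeta^f)=\sum_{k\ge0}\pi^kA_k,\qquad A_k=\sum_{x\in X}w(x)\binom{f(x)}k .$$

The polynomial $P(x)=\binom{f(x)}{k}$ is integer-valued and has degree at most $2k$. By Newton's forward difference formula $P(x)=\sum_e(\Delta^eP)(0)\binom xe$, it is an integer combination of the $\binom xe$ with $|e|\le 2k$. Hence Step 1 gives

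$$v(A_k)\ge m-2k\,v(\pi).$$

Also $v(A_k)\ge0$, because $A_k$ is an integer. Averaging these two bounds gives $v(\pi^kA_k)\ge m/2$ for every $k$. ∎

**Proof of (a).** Put $N=|H\cap U|$, and regard $V=F^3$ as a vector space over $\mathbb F_p$. Each point $P\in U$ is a set of $q^2$ vectors. Define

$$\Lambda(\varphi)=\sum_{P\in U}\ \sum_{x\in P}\varphi(x)\;-\;q^2\varphi(0).$$

This functional has integer weights, as Lemma 1 requires.

Every $\mathbb F_p$-linear form on $V$ is $\ell(x)=\operatorname{Tr}_{F/\mathbb F_p}(y\cdot x)$ for some $y\in F^3$. The sum of $\zeta^\ell$ over $P$ is $q^2$ if $P\subseteq y^\perp$, and $0$ otherwise. Since $y^\perp$ is a line or the whole plane,

$$\Lambda(\zeta^\ell)=q^2\big(|U\cap y^\perp|-1\big)\in\{0,\,q^3,\,q^5\}.$$

So Lemma 1 applies with $m=3t$.

Take the quadratic form $f=\operatorname{Tr}_{\mathbb F_q/\mathbb F_p}\circ\, h$. If $P\in H$, the sum of $\zeta^f$ over $P$ is $q^2$. If $P\notin H$, then $h$ takes each value in $\mathbb F_q^*$ exactly $q+1$ times on $P$, so the sum is $1-(q+1)=-q$. Therefore

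$$\Lambda(\zeta^f)=q^2N-q(q^3+1-N)-q^2=q(q+1)(N-1)-q^4 .$$

By Lemma 1 this has valuation at least $3t/2$, so $v(N-1)\ge t/2$. As $N-1$ is an integer, it is divisible by $p^{\lceil t/2\rceil}$. ∎

## 3. Buekenhout–Metz unitals

**Lemma 2.** *The number $Z$ of common zeros in $\mathbb F_q^5$ of two quadratic forms $g,h$ is divisible by $q$.*

*Proof.* Let $Z(f)$ denote the number of zeros of a quadratic form $f$ in $d$ variables over $\mathbb F_q$. If $d\ge3$, then $f$ has a nontrivial zero by Chevalley's theorem. So in suitable coordinates $f=x_1L(x')+f'(x')$, where $x'=(x_2,\dots,x_d)$ and $L$ is linear. Solving for $x_1$ gives

$$Z(f)=\#\{x':L(x')\ne0\}+q\,Z(f'|_{\ker L}).$$

The first term is $0$ or $(q-1)q^{d-2}$. Hence $q\mid Z(f)$ whenever $d\ge3$. If $d=5$, then $\dim\ker L\ge3$, so the same formula gives $q^2\mid Z(f)$.

Now consider the $q+1$ forms $h$ and $g+\lambda h$ for $\lambda\in\mathbb F_q$. All of them vanish at a common zero of $g$ and $h$, and exactly one vanishes at any other vector. Thus

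$$q^5+qZ=Z(h)+\sum_{\lambda\in\mathbb F_q}Z(g+\lambda h)\equiv0\pmod{q^2}.\qquad∎$$

**Proof of (b).** Projectivities map Hermitian unitals to Hermitian unitals, so we may assume $U=U_{a,b}$. Put $N=|H\cap U|$. Let $\delta=1$ if $\langle(0,0,1)\rangle\in H$, and $\delta=0$ otherwise.

Choose an $\mathbb F_q$-linear map $\tau:F\to\mathbb F_q$ with kernel $\mathbb F_q$. On the five-dimensional $\mathbb F_q$-space $\mathbb F_q\times F\times F$, consider the quadratic forms $h$ and

$$g(x,y,z)=x\,\tau(z)-\tau(ay^2+by^{q+1}).$$

Then $g(1,y,z)=0$ if and only if $\langle(1,y,z)\rangle\in U$. The common zeros of $g$ and $h$ are of three kinds.

* **$x\neq0$.** Dividing by $x\in\mathbb F_q^*$ shows that there are $(q-1)(N-\delta)$ of these.
* **$x=y=0$.** There are $1+(q^2-1)\delta$ of these.
* **$x=0$, $y\ne0$.** Here $g=0$ if and only if $\langle(1,y,0)\rangle\in U$. The line $z=0$ contains $0$ or $q$ points of $U$ besides $\langle(1,0,0)\rangle$, so there are $0$ or $q$ such $y$. The number of $z$ with $h(0,y,z)=0$ does not depend on $y\ne0$, because $h(0,y,z)=y^{q+1}h(0,1,z/y)$. So the number of these zeros is a multiple of $q$.

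By Lemma 2,

$$0\equiv(q-1)(N-\delta)+1+(q^2-1)\delta\equiv1-N\pmod q.\qquad∎$$

This completes the proof of the Theorem. Nondegeneracy of $h$ was never used, so both parts also hold for degenerate Hermitian curves.

## Appendix. The higher-dimensional result

Nothing above depends on this appendix.

**Proposition** (Chandler [5, Theorem 4]). *Let $1<r\le n$ and $\beta\ge1$, and write $\beta=\alpha(r-1)+\gamma$ with integers $\alpha$ and $0\le\gamma<r-1$. Let $S$ be a set of points of $\mathrm{PG}(n,q^2)$ such that every $r$-dimensional subspace of $F^{n+1}$ contains a multiple of $p^\beta$ points of $S$. Let $H$ be a nondegenerate Hermitian variety. Then*

$$v(|S\cap H|)\ge\begin{cases}\beta&\text{if } r\le (n+1)/2,\\[2pt] \frac{(n-1)\alpha}2+\min\left\{\gamma,\frac{n-r+\gamma}2\right\}&\text{if } r>(n+1)/2.\end{cases}$$

Put $Q=q^2$ and $c=n+1-r$. Let $R$ be the valuation ring obtained by adjoining $\zeta$ and the $(Q-1)$-th roots of unity to $\mathbb Z_p$. Let $T:F\to R$ be the Teichmüller character, with $T(0)=0$. For $K\in\{\mathbb F_q,F\}$ put $\psi_K(u)=\zeta^{\operatorname{Tr}_{K/\mathbb F_p}(u)}$.

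Following Ax [1], we use Stickelberger's classical theorem. It states that for $0\le k<|K|-1$, the Gauss sum $G_K(k)=\sum_{a\in K^*}T(a)^{-k}\psi_K(a)$ has valuation $\sigma(k)/(p-1)$, where $\sigma$ is the base-$p$ digit sum.

Let $\mathcal L$ be the $R$-span of the indicator functions of the subspaces of $F^{n+1}$ of codimension at most $c$. Each such subspace contains a multiple of $p^\beta$ points of $S$. Indeed, summing over its $r$-dimensional subspaces counts each of its points equally often, and the multiplicity is a Gaussian binomial coefficient, which is $1\bmod p$. Therefore

$$p^\beta\ \Big|\ \sum_{\langle x\rangle\in S}\varphi(x)\qquad\text{for all }\varphi\in\mathcal L.\tag{1}$$

A *factor of weight $p^j$* is a function $T(\ell(x))^{p^j}$, where $\ell$ is an $F$-linear form and $0\le j<2t$. A *word* $\Phi$ is a nonempty product of factors whose total weight is divisible by $Q-1$. Thus $\Phi(0)=0$ and $\Phi(ax)=\Phi(x)$ for $a\in F^*$.

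Let $\lambda_j$ be the number of factors of weight $p^j$, with indices read modulo $2t$. As in [3, 5], put

$$s_j=\frac1{Q-1}\sum_{i=0}^{2t-1}p^i\lambda_{j+i}.$$

These are positive integers and $\lambda_j=ps_{j+1}-s_j$. So the number of factors is $|\Phi|=(p-1)\sum_js_j$.

**Lemma 3.** *If $\Phi$ is a word and $e=\sum_j\max(0,s_j-c)$, then $p^e\Phi\in\mathcal L$.*

*Proof.* Suppose the smallest $s_j$ is less than $c$. Then $\lambda_j\ge(p-1)s_j>0$. Rewrite one factor of index $j$ as $p$ factors of index $j-1$, using $T^Q=T$ if $j=0$. This raises $s_j$ by one and leaves the other $s_i$, the number $e$ and the function $\Phi$ unchanged. Repeating this, we may assume that all $s_j\ge c$.

Next we split $\Phi$ into $c$ words. A cyclic shift of the indices preserves divisibility of weight sums by $Q-1$, so for this purpose we may assume that $s_0$ is the smallest $s_j$. Place the factors, heaviest first, into $s_0$ boxes of capacity $Q-1$.

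This process never gets stuck. When a factor of weight $p^j$ is to be placed, all loads are multiples of $p^j$, so a box lacks room only if its load is $Q-p^j$. But the total weight of all factors of weight at least $p^j$, including the current one, is $Qs_0-p^js_j\le s_0(Q-p^j)$.

The total weight is $s_0(Q-1)$, so all the boxes end up full. Merging some of them gives $\Phi=\Phi_1\cdots\Phi_c$, where each $\Phi_i$ is a word.

Finally, for $u\in F$ we have $G_F(p^j)\,T(u)^{p^j}=\sum_{a\in F^*}T(a)^{-p^j}\psi_F(au)$, and $v(G_F(p^j))=1/(p-1)=v(\pi)$. Hence $\pi^{|\Phi_i|}\Phi_i(x)=\sum_y b_{i,y}\,\psi_F(y\cdot x)$ for some $b_{i,y}\in R$. Replacing $x$ by $ax$ and summing over $a\in F$ gives

$$(Q-1)\,\pi^{|\Phi_i|}\,\Phi_i=Q\sum_yb_{i,y}\,\mathbf 1_{y^\perp}.$$

Multiplying these $c$ identities shows that $Q^{-c}\pi^{|\Phi|}\Phi\in\mathcal L$. The scalar has valuation $\sum_j(s_j-c)=e$. ∎

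*Proof of the Proposition.* We may assume that $S\neq\emptyset$ and that $H$ is given by $\sum x_i^{q+1}=0$. Fourier inversion on $\mathbb F_q^*$ gives $\psi_{\mathbb F_q}(u)=\sum_{k=0}^{q-1}d_kT(u)^k$ for all $u\in\mathbb F_q$. Here $d_0=1$, $d_{q-1}=-q/(q-1)$, and $d_k=G_{\mathbb F_q}(k)/(q-1)$ otherwise. In all cases $v(d_k)=\sigma(k)/(p-1)$. So

$$\mathbf 1_H(x)=\frac1q\sum_{a\in\mathbb F_q}\prod_{i=0}^n\psi_{\mathbb F_q}(ax_i^{q+1})=1+\sum_{k}\frac{q-1}q\,d_{k_0}\cdots d_{k_n}\prod_{i=0}^nT(x_i)^{k_i+qk_i},\tag{2}$$

where $k$ runs over the nonzero elements of $\{0,\dots,q-1\}^{n+1}$ with $(q-1)\mid\sum k_i$.

Writing the exponents in base $p$ makes each product in (2) a word with $2\sum\sigma(k_i)$ factors. Its coefficient therefore has valuation $\frac12\sum_j(s_j-1)$.

Suppose that not all $k_i$ equal $q-1$. Then all $s_j\le n=c+r-1$, so at least $\lceil e/(r-1)\rceil$ of the $s_j$ exceed $c$. By Lemma 3 and (1), the sum of this term over $S$ has valuation at least

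$$B(e)=\frac12\left(e+(n-r)\left\lceil\frac e{r-1}\right\rceil\right)+\max(0,\beta-e).$$

The constant term contributes $|S|$, of valuation at least $\beta=B(0)$. The term with all $k_i=q-1$ has a coefficient of valuation $tn$. Since $S\ne\emptyset$, we have $p^\beta\le(Q^r-1)/(Q-1)<pQ^{r-1}$, so $\beta\le2t(r-1)$ and $B(2t(r-1))=t(n-1)<tn$. Thus

$$v(|S\cap H|)\ge\min_{e\ge0}B(e).$$

If $r\le(n+1)/2$, then $n-r\ge r-1$, so $B(e)\ge e+\max(0,\beta-e)\ge\beta$.

Now let $r>(n+1)/2$. For $e\le\alpha(r-1)$,

$$B(e)\ge\beta-e\left(1-\frac{n-1}{2(r-1)}\right)\ge\frac{(n-1)\alpha}2+\gamma .$$

For $e>\alpha(r-1)$, we use $e/2+\max(0,\beta-e)\ge\beta/2$ to get

$$B(e)\ge\frac{\beta+(n-r)(\alpha+1)}2=\frac{(n-1)\alpha}2+\frac{n-r+\gamma}2.\qquad∎$$
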